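# Quantum memory assisted entropic uncertainty and entanglement: The exact trade-off for a qubit and its saturation under Ornstein–Uhlenbeck noise

Claude

*Autonomous unpublished manuscript*

## Abstract

Studies of noisy qubits often find that entanglement falls while the memory assisted entropic uncertainty rises. We determine exactly how far this holds for an arbitrary state of a qubit $A$ and a finite-dimensional memory $B$. Let $N\in[0,1]$ be the negativity and $h$ the binary entropy. We prove the reverse uncertainty relation $S(Q|B)\le h\big(\frac{1-N}{2}\big)$ for every spin observable $Q$, and the lower bound $S(X|B)+S(Z|B)\ge 1-N$ for complementary observables. Together with nonnegativity, these inequalities are complete: every triple $(N,S(X|B),S(Z|B))$ satisfying them belongs to some state. For two qubits we also find the exact maximum of $S(Q|B)$ at fixed concurrence. A Bell pair under Ornstein–Uhlenbeck noise saturates the reverse relation at all times, in both the common and the independent qubit-noise configuration. For other initial states, correlated noise can lower uncertainty and entanglement together, so no general monotone law connects them.

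## 1 Introduction

Entropic uncertainty relations limit how well incompatible measurements can be predicted [1]. The limit is relaxed for an observer whose quantum memory is entangled with the measured system [2, 3]. This effect is used in key distribution and entanglement witnessing, and its behaviour under noise has been examined in many models [4, 5].

Rahman, Zidan, Zangi and Ali [6] studied a two-qubit Werner state in classical Ornstein–Uhlenbeck (OU) fields. They concluded that growing uncertainty leads to disentanglement and that the two are directly proportional. This conclusion rests on one family of states, and the uncertainty relation does not imply it. That relation says that small uncertainty requires entanglement. To show that large uncertainty excludes entanglement, one needs an inequality in the opposite direction.

Most refinements of the uncertainty relation raise its lower bound by terms containing discord or Holevo quantities [7–10]. Ref. [9] also gives upper bounds for complete sets of mutually unbiased bases, but these contain the Holevo quantities of the measurements themselves. For such complete sets, Berta, Coles and Wehner found an equality between a guessing probability and a collision entropy [11]. Buscemi, Gour and Kim bounded the smallest Holevo quantity over rank-one measurements by the coherent information [12], which gives nothing once $S(A|B)\ge0$. Closest in aim is the work of Cao et al. [13], who reported an inequality between uncertainty and entanglement for two-qubit states and illustrated it with the concurrence. Exact ranges at fixed negativity or concurrence are known for another quantity, the singlet fraction [14].

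In the present work we find the entire allowed region, for a memory of arbitrary dimension. With $\eta(x)=h\big(\frac{1-x}{2}\big)$, it is

$$
0\le S(X|B)\le\eta(N),\qquad 0\le S(Z|B)\le\eta(N),\qquad S(X|B)+S(Z|B)\ge1-N. \tag{1}
$$

Every point of this region is attained, so no stronger general relation among the three quantities exists. Since Eq. (1) holds for all states, it holds along every trajectory, whatever the noise or control. We apply it to the common qubit-noise (CQN) and independent qubit-noise (IQN) configurations of Ref. [6] and to partially correlated fields.

Sec. 2 describes the model and the measures. Sec. 3 contains the results and their proofs, and Sec. 4 concludes.

## 2 Model and dynamics

Our general results concern any state $\rho$ on $\mathbb C^2\otimes\mathbb C^d$. For the dynamics we take $d=2$ and, up to a multiple of the identity,

$$
H(t)=\lambda\chi_1(t)\,\sigma_z\otimes I+\lambda\chi_2(t)\,I\otimes\sigma_z .
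$$

The fields are jointly Gaussian with zero mean and covariance

$$
\langle\chi_i(t)\chi_j(t')\rangle=r_{ij}\,\frac g2\,e^{-g|t-t'|},\qquad r_{11}=r_{22}=1,\quad r_{12}=r_{21}=r\in[-1,1].
$$

The CQN configuration is $r=1$ and the IQN configuration is $r=0$. The variance of $\int_0^\tau\chi_i\,dt$ is

$$
\beta(\tau)=\frac{g\tau+e^{-g\tau}-1}{g}.
$$

Populations are constant. The coherences $\langle00|\rho|11\rangle$ and $\langle01|\rho|10\rangle$ acquire the phases $-2\lambda\int_0^\tau(\chi_1\pm\chi_2)\,dt$. Gaussian averaging therefore multiplies them, respectively, by

$$
\xi_\pm(\tau)=\exp\!\big[-4\lambda^2(1\pm r)\beta(\tau)\big]. \tag{2}
$$

### 2.1 The entropic uncertainty measure

Entropies are in bits. Measuring a spin observable $Q=\hat n\cdot\vec\sigma$ on $A$ gives the state $\rho_{QB}=\frac12(\rho+Q\rho Q)$. The uncertainty of the outcome given the memory is $S(Q|B)=S(\rho_{QB})-S(\rho_B)$. For $X=\sigma_x$ and $Z=\sigma_z$, the relation of Refs. [2, 3] is

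$$
L:=S(X|B)+S(Z|B)\ \ge\ R:=1+S(A|B), \tag{3}
$$

where $S(A|B)=S(\rho)-S(\rho_B)$. The difference $U=L-R$ is called the tightness.

We will use the series

$$
\eta(x)=1-\frac1{\ln2}\sum_{k\ge1}\frac{x^{2k}}{2k(2k-1)},\qquad |x|\le1. \tag{4}
$$

It shows that $\eta(x)$ and $\eta(\sqrt x)$ are both concave and decreasing on $[0,1]$. In particular, $\eta(x)\ge1-x$ there.

### 2.2 Negativity and concurrence

Let $\rho^\Gamma$ be the partial transpose on $A$. We normalize the negativity [15] as

$$
N=\|\rho^\Gamma\|_1-1,
$$

which is twice the absolute sum of the negative eigenvalues of $\rho^\Gamma$.

The concurrence of an unnormalized two-qubit vector $|0\rangle|\phi\rangle+|1\rangle|\phi'\rangle$ is $2|\det(\phi,\phi')|$. The concurrence $C$ of a mixed state is the least sum of these values over decompositions $\rho=\sum_k|\psi_k\rangle\langle\psi_k|$ [16]. For a state with populations $p_{ij}$ and only the two coherences named above, it equals [17]

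$$
C=2\max\big\{0,\ |\langle00|\rho|11\rangle|-\sqrt{p_{01}p_{10}},\ |\langle01|\rho|10\rangle|-\sqrt{p_{00}p_{11}}\big\}. \tag{5}
$$

Bell-diagonal states, including the dephased Werner states, have $N=C$. We write $\Phi^\pm$ and $\Psi^+$ for the projectors onto $(|00\rangle\pm|11\rangle)/\sqrt2$ and $(|01\rangle+|10\rangle)/\sqrt2$.

## 3 Analytical results

### 3.1 The largest entropic uncertainty at given negativity

Suppose the memory is measured in an orthonormal basis $M$. Let $m_k$ be the probability of outcome $k$, and let $u_k$ be the mean of $Q$ given that outcome. Define

$$
V(M)=\sum_k m_ku_k^2 .
$$

Then $1-V(M)$ is the mean squared error of the best estimate of $Q$ from this measurement.

**Theorem 1.** *For every state on $\mathbb C^2\otimes\mathbb C^d$ and every spin observable $Q$, there is a basis $M$ with $V(M)\ge N^2$. For this basis,*

$$
S(Q|B)\le H(Q|M)\le\eta(N). \tag{6}
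$$

*Proof.* We first find $M$. Any basis works if $N=0$, so let $N>0$. In the eigenbasis of $Q$, write

$$
\rho=\begin{pmatrix}\rho_0&W\\W^\dagger&\rho_1\end{pmatrix},\qquad
\rho^\Gamma=\begin{pmatrix}\rho_0&W^\dagger\\W&\rho_1\end{pmatrix}.
$$

The spectrum of $\rho^\Gamma$ does not depend on the basis used for transposition.

*Step 1: two candidate measurements.* Let $\mathcal K$ be the span of the eigenvectors of $\rho^\Gamma$ with negative eigenvalues. Choose an orthonormal basis $\{\varphi_j\}$ of $\mathcal K$ that diagonalizes the compression of $|0\rangle\langle0|\otimes I$ to $\mathcal K$. Put

$$
\nu_j=-2\langle\varphi_j|\rho^\Gamma|\varphi_j\rangle>0,\qquad\text{so that}\qquad\sum_j\nu_j=N.
$$

Write $\varphi_j=c_j|0\rangle|a_j\rangle+s_j|1\rangle|b_j\rangle$, with unit vectors $a_j,b_j$ and $c_j,s_j\ge0$. Neither coefficient vanishes, because $\rho_0,\rho_1\ge0$ while $\nu_j>0$.

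The compressions of $|0\rangle\langle0|\otimes I$ and $|1\rangle\langle1|\otimes I$ are both diagonal in the chosen basis. Hence $\{a_j\}$ is an orthonormal family, and so is $\{b_j\}$. Complete them to bases $M_a$ and $M_b$ of the memory.

*Step 2: a scalar inequality.* Fix $j$ and drop the index. Set

$$
x_i=\langle a|\rho_i|a\rangle,\qquad y_i=\langle b|\rho_i|b\rangle,\qquad w=\langle b|W|a\rangle .
$$

The definition of $\nu$ reads

$$
c^2(x_0+\nu/2)+s^2(y_1+\nu/2)+2cs\,\mathrm{Re}\,w=0 .
$$

The arithmetic–geometric mean inequality gives $(x_0+\nu/2)(y_1+\nu/2)\le|w|^2$. Positivity of $\rho$ on the span of $|0\rangle|b\rangle$ and $|1\rangle|a\rangle$ gives $|w|^2\le x_1y_0$. Thus

$$
(2x_0+\nu)(2y_1+\nu)\le4x_1y_0 .
$$

In particular, $m=x_0+x_1$ and $m'=y_0+y_1$ are positive. In terms of $u=(x_1-x_0)/m$ and $u'=(y_0-y_1)/m'$, the last inequality is

$$
[m(1-u)+\nu]\,[m'(1-u')+\nu]\le mm'(1+u)(1+u').
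$$

Expanding it gives

$$
\nu(m+m')+\nu(\nu-mu-m'u')\le2mm'(u+u'). \tag{7}
$$

We claim that

$$
4N\nu\le m(u+N)^2+m'(u'+N)^2. \tag{8}
$$

If $\nu\le mu+m'u'$, this follows from $4Nu\le(u+N)^2$ and the same inequality for $u'$. Otherwise the second term in Eq. (7) is positive and can be dropped. Then

$$
4N\nu\le\frac{mm'}{m+m'}\,8N(u+u')\le\frac{mm'}{m+m'}\,(u+u'+2N)^2\le m(u+N)^2+m'(u'+N)^2,
$$

where the last step is the Cauchy–Schwarz inequality. This proves Eq. (8).

*Step 3: summation.* The number $m$ is the probability of the outcome $a$, and $-u$ is the conditional mean of $Q$ for that outcome. Likewise, $m'$ and $u'$ are the probability and conditional mean for $b$. Summed over the full bases, they satisfy

$$
\sum m=\sum m'=1,\qquad\sum mu=-\langle Q\rangle,\qquad\sum m'u'=\langle Q\rangle .
$$

Sum Eq. (8) over $j$, and add on the right the nonnegative terms belonging to the remaining basis vectors. The terms containing $\langle Q\rangle$ cancel, leaving

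$$
4N^2\le V(M_a)+V(M_b)+2N^2 .
$$

At least one of the two bases therefore has $V(M)\ge N^2$.

*Step 4: entropies.* Data processing and Jensen's inequality for $\eta(\sqrt x)$ give

$$
S(Q|B)\le H(Q|M)=\sum_km_k\,\eta(u_k)\le\eta\big(\sqrt{V(M)}\big)\le\eta(N).\qquad\blacksquare
$$

To see that the bound is attained, dephase one half of a Bell pair along an axis $\hat e$:

$$
\rho_{\hat e}=\frac{1+N}2\,\Phi^++\frac{1-N}2\,(\hat e\cdot\vec\sigma\otimes I)\,\Phi^+(\hat e\cdot\vec\sigma\otimes I). \tag{9}
$$

Up to local unitaries this is a mixture of $\Phi^+$ and $\Phi^-$. Its negativity is $N$, its marginals are maximally mixed, and $R=\eta(N)$. Dephasing preserves the Bloch component along $\hat e$ and multiplies the other two by $N$. Taking the entropy of the conditional memory states gives

$$
S(\hat n\cdot\vec\sigma\,|B)=\eta\Big(\sqrt{N^2+(1-N^2)(\hat n\cdot\hat e)^2}\Big). \tag{10}
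$$

Equality holds in Eq. (6) whenever $\hat n\perp\hat e$. Any two axes have a common perpendicular. Hence, for any two spin observables and any $d\ge2$, the largest total uncertainty at negativity $N$ is exactly $2\eta(N)$.

The endpoint $S(Q|B)=1$ is already understood. There $\rho_0=\rho_1$, so $\rho$ is invariant under a suitable partial transposition and is separable [18]. For pure states, a related constraint follows from the complementarity of distinguishability and concurrence [19]. Theorem 1 gives the sharp constraint for all mixed states.

The theorem has no analogue when $A$ has dimension $D\ge3$. Consider the state

$$
D^{-2}\Big(I-\sum_{i\ne j}|ij\rangle\langle ji|\Big).
$$

A computational-basis measurement on $A$ is uniform and independent of $B$, yet the partial transpose has the eigenvalue $(2-D)/D^2<0$.

### 3.2 The entropic uncertainty bound at given negativity

The hashing inequality [20] and the logarithmic-negativity bound on distillation [15] give $S(A|B)\ge-\log_2(1+N)$. For a qubit this can be improved at every $0<N<1$.

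**Theorem 2.** *Every state on $\mathbb C^2\otimes\mathbb C^d$ satisfies $S(A|B)\ge-N$. Consequently $L\ge R\ge1-N$.*

We use Frenkel's integral formula [21] in the form given by Hirche and Tomamichel [22, Sec. 2]. For states $\rho,\omega$ with $\operatorname{supp}\rho\subseteq\operatorname{supp}\omega$,

$$
\operatorname{Tr}\rho(\ln\rho-\ln\omega)=\int_0^\infty\frac{E(\gamma)-(1-\gamma)_+}{\gamma}\,d\gamma,\qquad E(\gamma)=\operatorname{Tr}(\rho-\gamma\omega)_+, \tag{11}
$$

where $(\cdot)_+$ is the positive part. Bounding $E$ under this integral is the method of Ref. [22] for reverse Pinsker inequalities. Here we use the fact that the negativity is itself a value of $E$.

*Proof.* Take $\omega=\frac I2\otimes\rho_B$. The left side of Eq. (11) is then $(1-S(A|B))\ln2$.

Clearly $E(0)=1$. The state $\omega$ is the average of the four Pauli conjugates of $\rho$, so $\rho\le4\omega$ and $E(\gamma)=0$ for $\gamma\ge4$. For a qubit, the reduction map and the transpose are related by [23]

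$$
I\otimes\rho_B-\rho=(\sigma_y\otimes I)\,\rho^\Gamma(\sigma_y\otimes I),
$$

so $E(2)=N/2$.

The function $E(\gamma)=\max_{0\le P\le I}\operatorname{Tr}P(\rho-\gamma\omega)$ is convex. It therefore lies below its chords:

$$
E(\gamma)\le1-\frac{2-N}4\,\gamma\quad(0\le\gamma\le2),\qquad E(\gamma)\le\frac N4(4-\gamma)\quad(2\le\gamma\le4).
$$

The intervals $[0,1]$, $[1,2]$ and $[2,4]$ contribute to Eq. (11) at most

$$
\frac{2+N}4,\qquad\ln2-\frac{2-N}4,\qquad N\ln2-\frac N2 .
$$

These add up to $(1+N)\ln2$, which proves $S(A|B)\ge-N$. The second claim follows from Eq. (3). $\blacksquare$

Equality is attained by a memory with a third level $|2\rangle$:

$$
\rho'_\phi=N\,\Phi^++(1-N)\,|\phi\rangle\langle\phi|\otimes|2\rangle\langle2| . \tag{12}
$$

Negativity and conditional entropies are affine on mixtures whose components occupy orthogonal subspaces of the memory. Thus $\rho'_\phi$ has negativity $N$ and $S(A|B)=-N$. If $\phi$ is an eigenvector of $Z$, then $S(Z|B)=0$ and $S(X|B)=1-N$. An eigenvector of $X$ exchanges these two values.

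### 3.3 The complete region of entropic uncertainty and entanglement

**Theorem 3.** *A triple $(N,S(X|B),S(Z|B))$ with $0\le N\le1$ is realized by a qubit and a finite-dimensional memory if and only if it satisfies Eq. (1). A memory of dimension eight suffices. At fixed $N$, the exact ranges of the total uncertainty and of the tightness are*

$$
1-N\le L\le2\eta(N),\qquad0\le U\le\eta(N). \tag{13}
$$

*Proof.* Conditional entropies of classical outcomes are nonnegative. The other inequalities in Eq. (1) are Theorems 1 and 2.

For the converse, fix $N$ and write $\eta=\eta(N)$. Since $\eta\ge1-N$, Eq. (1) describes a pentagon, possibly degenerate, with vertices

$$
(\eta,0),\quad(0,\eta),\quad(\eta,\eta),\quad(1-N,0),\quad(0,1-N).
$$

By Eq. (10), the first three are attained by $\rho_{\hat z}$, $\rho_{\hat x}$ and $\rho_{\hat y}$. The last two are attained by Eq. (12).

Every point of the pentagon is a convex combination of at most three vertices. Mix the corresponding states with the same weights, placing them on orthogonal subspaces of the memory. This realizes the point with negativity $N$ and uses at most $3+3+2=8$ memory levels. The range of $L$ follows.

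For the tightness, note that $\rho_{ZB}$ is an equal mixture of two states of entropy $S(\rho)$. Hence $S(Z|B)\le1+S(A|B)$, and

$$
0\le U\le S(X|B)\le\eta(N).
$$

For $\rho_{\hat e}$ we have $U=L-\eta(N)$. This varies continuously from $0$ to $\eta(N)$ as $\hat e$ turns from $\hat z$ to $\hat y$. $\blacksquare$

Equivalently, all that the two uncertainties imply about the negativity is

$$
\max\{0,\,1-L\}\ \le\ N\ \le\ \eta^{-1}\big(\max\{S(X|B),S(Z|B)\}\big),
$$

where $\eta$ is inverted on $[0,1]$. Every value in this interval occurs.

### 3.4 The largest entropic uncertainty at given concurrence

Ref. [6] measures entanglement by the concurrence. Although $N=C$ for dephased Werner states, $C$ cannot replace $N$ in Theorem 1. The correct bound is

$$
\Lambda(C)=\max_{q:\ 4q(1-q)\ge C^2}\ q\,h\!\left(\frac{C^2}{4q(1-q)}\right),\qquad0<C\le1 .
$$

**Theorem 4.** *For any spin observable $Q$, the maximum of $S(Q|B)$ over two-qubit states of concurrence $C>0$ is $\Lambda(C)$. Moreover, $\Lambda(C)>\eta(C)$ for $0<C<1$.*

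*Proof.* Let $p_{ij}$ be the joint distribution of the outcome $i$ of $Q$ and the outcome $j$ of a basis measurement on $B$. Write $H(p)$ for the conditional entropy of $i$ given $j$, and put

$$
\Delta(p)=2\big(\sqrt{p_{00}p_{11}}-\sqrt{p_{01}p_{10}}\big).
$$

*Step 1: some basis has $\Delta\ge C$.* Assume first that $\rho>0$, and use the blocks of Sec. 3.1. The positive operator

$$
G=\rho_0^{-1/2}\big(\rho_0^{1/2}\rho_1\rho_0^{1/2}\big)^{1/2}\rho_0^{-1/2}
$$

satisfies $\rho_1=G\rho_0G$. Measure $B$ in its eigenbasis, which is the Fuchs–Caves measurement [24]. If the eigenvalues of $G$ are $\mu_0,\mu_1$, then $p_{1j}=\mu_j^2p_{0j}$.

Conjugating $\rho$ by $\operatorname{diag}(I,G^{-1})$ gives a positive matrix whose diagonal blocks both equal $\rho_0$. Hence $W=\rho_0^{1/2}T\rho_0^{1/2}G$ with $\|T\|\le1$. Writing each singular value of $T$ as a cosine expresses $T$ as the average of two unitaries.

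Let $e_k$, $k=1,\dots,4$, run through orthonormal eigenbases of these two unitaries, with eigenvalues $e^{-i\vartheta_k}$. Define

$$
\phi_k=\rho_0^{1/2}e_k/\sqrt2,\qquad\psi_k=|0\rangle\phi_k+e^{i\vartheta_k}|1\rangle G\phi_k .
$$

Comparing blocks shows that $\rho=\sum_k|\psi_k\rangle\langle\psi_k|$. In the eigenbasis of $G$ we have $\sum_k|\phi_k(j)|^2=p_{0j}$, so the Cauchy–Schwarz inequality gives

$$
C\le2|\mu_1-\mu_0|\sum_k|\phi_k(0)\phi_k(1)|\le2|\mu_1-\mu_0|\sqrt{p_{00}p_{01}}=|\Delta(p)| .
$$

Relabelling $j$ makes $\Delta$ nonnegative. The statement extends to singular $\rho$ by continuity and compactness of the set of bases.

*Step 2: the maximum of $H(p)$ at $\Delta(p)=C$ is $\Lambda(C)$.* A maximizer exists by compactness. Parametrize it as

$$
p_{00},\,p_{10}=(1-q)\,\frac{1\pm\sin\alpha_0}2,\qquad p_{11},\,p_{01}=q\,\frac{1\pm\sin\alpha_1}2,\qquad|\alpha_j|\le\frac\pi2 .
$$

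Flipping both labels if necessary, we may write $\alpha_0=\theta+\delta$ and $\alpha_1=\theta-\delta$ with $\delta\ge0$. Then

$$
\Delta=2\sqrt{q(1-q)}\,\sin\theta,\qquad F:=(1-H)\ln2=(1-q)f(\alpha_0)+qf(\alpha_1),
$$

where $f(\alpha)=(1-\eta(\sin\alpha))\ln2$. Since $C>0$, we have $0<q<1$ and $\theta>0$.

Suppose that $\alpha_0<\pi/2$. Both angles then lie in the open interval $(-\pi/2,\pi/2)$, and we may follow for a short time the flow

$$
\dot\alpha_0=\frac1{1-q},\qquad\dot\alpha_1=-\frac1q,\qquad\dot q=\cot\theta .
$$

Differentiation gives $\dot\Delta=0$, $\dot\delta>0$ and $\dot F=-J\cot\theta$, where

$$
J(\theta,\delta)=f(\alpha_0)-f(\alpha_1)-\tan\theta\,\big[f'(\alpha_0)-f'(\alpha_1)\big].
$$

Put $\ell(\alpha)=\operatorname{artanh}(\sin\alpha)$. Then $f'=\ell\cos\alpha$ and $f''=1-\ell\sin\alpha$. The addition formula for $\operatorname{artanh}$ gives $\ell(\alpha_0)+\ell(\alpha_1)=2\operatorname{artanh}(\sin\theta/\cos\delta)$. Therefore

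$$
\frac{\partial J}{\partial\delta}=\frac2{\cos\theta}\left[\cos\delta\,\operatorname{artanh}\!\Big(\frac{\sin\theta}{\cos\delta}\Big)-\sin\theta\right]>0,
$$

because $\operatorname{artanh}x>x$ on $(0,1)$.

Since $J(\theta,0)=0$, we have $J>0$ whenever $\delta>0$. Along the flow, $\delta>0$ at all positive times. Thus $H$ increases strictly at fixed $\Delta$, a contradiction.

Every maximizer therefore has $\alpha_0=\pi/2$, that is, $p_{10}=0$. In that case $C^2=4(1-q)p_{11}$ and $H=q\,h(p_{11}/q)$. Maximizing over $q$ gives $\Lambda(C)$.

For $C<1$, the distribution with $q=\frac12$ and $\alpha_0=\alpha_1=\arcsin C$ has $H=\eta(C)$ and is not a maximizer. Hence $\Lambda(C)>\eta(C)$.

*Step 3: the bound and its attainment.* Take the distribution from Step 1 and mix it with the uniform distribution until $\Delta=C$. This cannot lower $H$, which is concave and maximal at the uniform distribution. Hence $S(Q|B)\le H(p)\le\Lambda(C)$.

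Conversely, take a maximizer $p$ from Step 2 and form

$$
\rho=|\psi\rangle\langle\psi|+p_{01}|01\rangle\langle01|,\qquad\psi=\sqrt{p_{00}}\,|00\rangle+\sqrt{p_{11}}\,|11\rangle .
$$

Its concurrence is $C$ by Eq. (5). Its post-measurement state is diagonal, so $S(Q|B)=H(p)=\Lambda(C)$. $\blacksquare$

It follows that $L\le2\Lambda(C)$. The smaller bound $L\le2\eta(C)$ is false. For example, the state $(1-\epsilon)\Phi^++\epsilon|01\rangle\langle01|$ has $C=1-\epsilon$ and

$$
S(Z|B)=\frac{1+\epsilon}2\,h\!\Big(\frac{2\epsilon}{1+\epsilon}\Big),\qquad S(X|B)=1+\eta\Big(\sqrt{\epsilon^2+(1-\epsilon)^2}\Big)-\eta(\epsilon).
$$

As $\epsilon\to0$, we have $L\sim\frac32\epsilon\log_2\frac1\epsilon$, whereas $2\eta(C)\sim\epsilon\log_2\frac1\epsilon$.

### 3.5 Explicit dynamics in common and independent qubit-noise configurations

**Werner states.** For the initial state $p\,\Phi^++(1-p)I/4$ with purity factor $p$, Eq. (2) gives a Bell-diagonal state with $\langle\sigma_z\otimes\sigma_z\rangle=p$ and $\langle\sigma_x\otimes\sigma_x\rangle=p\xi_+$. Hence

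$$
L(\tau)=\eta(p)+\eta(p\xi_+),\qquad N(\tau)=C(\tau)=\max\Big\{0,\ p\xi_+-\frac{1-p}2\Big\}.
$$

This concurrence differs from the expression in Ref. [6], where Wootters' formula is evaluated on the eigenvalues of $\rho$ instead of those of $\rho\tilde\rho$, with $\tilde\rho$ the spin-flipped state.

For $\frac13<p<1$ and $r>-1$, the entanglement vanishes at a finite time, as is familiar for OU noise [25]. That time is fixed by

$$
\beta(\tau)=\frac{1}{4\lambda^2(1+r)}\ln\frac{2p}{1-p}.
$$

The CQN configuration needs half the value of $\beta$ needed by the IQN configuration. For $p=1$ the state is entangled at every finite time.

**Saturation.** For $p=1$ the evolved state is $\rho_{\hat z}$ with $N=\xi_+$. With one measurement axis along the field, $L=R=\eta(N)$ and $U=0$ throughout. With both complementary axes perpendicular to the field, Eq. (10) gives

$$
L(\tau)=2\eta(N(\tau)),\qquad U(\tau)=\eta(N(\tau))
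$$

for all $\tau$, $g$ and $r$. No state of equal negativity, with any memory, has a larger uncertainty or a larger tightness.

**The lag of disentanglement.** Ref. [6] observes that disentanglement lags behind the growth of uncertainty. Eqs. (4) and (6) limit this lag for any initial state and any dynamics:

$$
N(\tau)^2\le\big(2-L(\tau)\big)\ln2 .
$$

If $L$ approaches $2$ exponentially, then $N$ decays exponentially at no less than half that rate. On the saturating trajectory, $2-L\sim N^2/\ln2$ as $N\to0$, so the constant and the factor of one half are both optimal.

**No general monotone law.** Start from $\frac34\Psi^++\frac14\Phi^-$. Eq. (2) gives

$$
N=C=\max\Big\{0,\frac{3\xi_--1}4\Big\},\qquad L=\eta\big(\tfrac12\big)+\eta\Big(\frac{3\xi_--\xi_+}4\Big).
$$

At $\beta=0$,

$$
\frac{dN}{d\beta}=-3\lambda^2(1-r),\qquad\frac{d}{d\beta}\,\frac{3\xi_--\xi_+}4=2\lambda^2(2r-1).
$$

Since $\eta$ is decreasing, both $L$ and $N$ fall at early times when $\frac12<r<1$. In the CQN configuration, $L$ falls while $N$ stays at $\frac12$. A reduction of uncertainty by noise was noted earlier for amplitude damping [26]. Here it is produced by correlated classical dephasing alone.

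## 4 Conclusion

We have replaced the proportionality between entropic uncertainty and disentanglement proposed in Ref. [6] by an exact relation valid for all states of a qubit and a finite memory. At negativity $N$, the uncertainties of two complementary observables fill precisely the pentagon of Eq. (1), and the tightness fills the interval $[0,\eta(N)]$. A large uncertainty in even one observable forces a small negativity, and OU dephasing of a Bell pair attains the limit. For two qubits, the exact single-observable limit at fixed concurrence is $\Lambda(C)$.

Three questions are not settled here. Our states on the edge $L=1-N$ use more than two memory levels, and we have not found the lower edge for a qubit memory. For non-complementary observables we have determined only the maximum of the total uncertainty. Finally, we do not claim that the bound $L\le2\Lambda(C)$ on the sum is attained.

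## Data availability statement

All results are analytical. No experimental or numerical data were produced.
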